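\documentclass[10pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Escaping Locally Optimal Tours in the TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long the Metropolis algorithm with 2-opt moves needs to find a short tour in the Travelling Salesperson Problem with independent uniform edge weights. At the best temperature and from the worst initial tour, reaching length $R$ takes $\exp(\Theta(\sqrt{n\log n}/R))$ steps, for all $R$ between $\OPT+\eps$ and $\sqrt n/\log^7 n$. In particular, a $(1+\eps)$-approximation takes $\exp(\Theta(\sqrt{n\log n}))$ steps. Simulated annealing with geometric or suitably scaled logarithmic cooling attains the upper bound. The reason is structural: among the 2-optimal tours longer than $\OPT+\eps$, the deepest has depth $\Theta(\sqrt{\log n/n})$.
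\end{abstract}

\section{Introduction}

The Travelling Salesperson Problem (TSP) asks for a Hamilton cycle, or \emph{tour}, of least total weight in a weighted graph. We consider the complete graph on $n$ vertices with independent weights from $U[0,1]$. The optimal length $\OPT$ then converges in probability to $2.0415\ldots$~\cite{Was}.

The 2-opt heuristic improves a tour by \emph{2-changes}, each of which replaces two edges by two others. It stops at a \emph{2-optimal} tour. In our model its expected approximation ratio is $O(\sqrt n\log^{3/2}n)$, as shown by Engels and Manthey~\cite{EM}. Simulated annealing tries to do better by sometimes accepting a 2-change that lengthens the tour. The TSP was one of its first applications~\cite{Cer,KGV}. When the temperature is held fixed, the method is called the Metropolis algorithm.

Running time bounds for these methods are known for matchings~\cite{SH}, spanning trees~\cite{DRW}, planted bisections~\cite{JSo} and problems on minor-free graphs~\cite{SD}. There are lower bounds for cliques and independent sets~\cite{CMRW,CMZ,Jer}. For random TSP instances, Manthey and van Rhijn~\cite{MR22} studied the logarithmic schedule with temperature $a/\log t$. Hajek's convergence theorem~\cite{Haj} requires $a$ to be at least the \emph{depth} of the deepest non-global local optimum, for which they used the bound $n$. They gave lower bounds on the expected tour length. They also suggested that logarithmic cooling cannot beat exact exponential-time algorithms, even if a constant approximation ratio is all that is wanted.

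In later work~\cite{MR24} they bounded the expected number of 2-optimal tours by $O(1.2098^n\sqrt{n!})$, for $n=2^k+1$. Their stated motive was that a rigorous analysis of simulated annealing for weighted problems needs structural information about the graph of tours and 2-changes. In this paper we find the depth of these local optima and derive the running time from it.

\subsection*{Results}

Let $\tau_R$ be the first time at which the current tour has length at most $R$. Put
\[
 \tau^*(R)=\inf_{\beta\ge0}\ \max_{x}\ \expect_{x,\beta}[\tau_R],
 \qquad\qquad \delta=\sqrt{\frac{\log n}{n}} .
\]
The expectation refers to the Metropolis algorithm at inverse temperature $\beta$, started from the tour $x$, on a given instance. All statements made with high probability (whp) refer to the weights.

\begin{thm}\label{thm:time}
For every $\eps>0$ there are $c,C>0$ such that whp, for all $R\in[\OPT+\eps,\sqrt n/\log^7n]$,
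\[
 \exp\left(c\sqrt{n\log n}/R\right)\le\tau^*(R)\le\exp\left(C\sqrt{n\log n}/R\right).
\]
\end{thm}

Thus every fixed approximation ratio larger than $1$ costs $\exp(\Theta(\sqrt{n\log n}))$ steps. The upper bound also holds when the temperature is lowered during the run.

\begin{thm}\label{thm:anneal}
For every $\eps>0$ there is $C$ such that whp the following holds for all $R\in[\OPT+\eps,\sqrt n/\log^7n]$ and all $\beta\ge Cn/R$. Suppose that a non-decreasing schedule $(\beta_t)$ spends at least $e^{C\beta\delta}$ steps in $[\beta,2\beta]$. Then, from any initial tour, simulated annealing has found a tour of length at most $R$ by the end of these steps with probability at least $1-e^{-n}$.
\end{thm}

For example, the single schedule $\beta_t=\log t/(C\delta)$ reaches each such $R$ within $\exp(O(\sqrt{n\log n}/R))$ steps. So logarithmic cooling, scaled correctly, finds a $(1+\eps)$-approximation in subexponential time. The geometric schedule $\beta_t=n^{2t/N}$, $t\le N$, succeeds with $N$ of the same form.

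Both theorems rest on a description of the local optima. The depth of a tour is the amount by which its length must be exceeded on the way to a shorter tour.

\begin{thm}\label{thm:depth}
For every $\eps>0$ there is $C$ such that whp the largest depth of a tour longer than $\OPT+\eps$ lies between $\delta/80$ and $C\delta$.
\end{thm}

This explains the exponent in Theorem~\ref{thm:time}. Tours of length $R$ are favoured only when $\beta$ is at least of order $n/R$, and then a barrier of height $\delta$ takes time $e^{\Theta(\beta\delta)}$ to cross.

It is not evident that the barriers are so low. The obvious way to replace three edges by means of 2-changes uses an extra edge, whose weight is typically of order $1$. Our main tool shows that there is always a much cheaper way.

\begin{thm}\label{thm:exchange}
For every $k$ there is $C$ such that whp any two tours $x,y$ that differ in at most $k$ edges are joined by a sequence of at most $C\log^2n$ 2-changes, during which the length never exceeds $\max\{w(x),w(y)\}+C\delta$.
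\end{thm}

Reconfiguration by such local changes has been studied in dense unweighted graphs~\cite{KL,KPS}. Our proofs borrow from several sources. We use the rotations of P\'osa~\cite{Pos} and of Lin and Kernighan~\cite{LK}, and Karp's patching of cycles~\cite{Kar}. The renewals in Section~\ref{sec:pattern} are modelled on the walks in common links by which Babson, Hoffman and Kahle~\cite{BHK} contract loops in random 2-complexes; see also~\cite{LP}. Lemma~\ref{lem:search} adapts the depth-first search argument of Krivelevich and Sudakov~\cite{KS13}. The last step uses canonical paths~\cite{JSi} and a density-of-states argument in the spirit of Sasaki~\cite{Sas}.

\section{Preliminaries}

\subsection{Notation and Definitions}

Logarithms are natural, $n$ is large, and we omit rounding where it does not matter. We identify graphs on the vertex set $V$ with their edge sets and write $w(F)$ for the total weight of $F$. The \emph{distance} between graphs $F$ and $F'$ is $|F\sd F'|$. The edges of weight at most $p$ form the graph $G_p$, which is distributed as $G(n,p)$.

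A \emph{switch} replaces two disjoint edges $ab,cd$ of a graph by two absent edges $ac,bd$. A 2-change is a switch that turns a tour into a tour. A \emph{walk} is a sequence of tours in which consecutive ones differ by a 2-change. Its \emph{height} is the largest length of a tour in it. The \emph{depth} of a non-optimal tour $x$ is the least $d$ such that a walk of height at most $w(x)+d$ leads from $x$ to a shorter tour. We call two tours \emph{$C$-linked} if they satisfy the conclusion of Theorem~\ref{thm:exchange}.

In step $t$, simulated annealing picks two edges of the current tour independently and uniformly. If they share a vertex, it does nothing. Otherwise, it performs the 2-change that removes them with probability $\min\{1,e^{-\beta_t\Delta}\}$, where $\Delta$ is the resulting increase in length.

We can write each weight as the minimum of four independent variables $w_i$ with $\prob(w_i>t)=(1-t)^{1/4}\le1-t/4$. So for any $p_0,\dots,p_3\le1/4$ there are independent graphs $H_i\sim G(n,p_i)$ with $H_i\subseteq G_{4p_i}$. We call them \emph{layers}.

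Any $m$ given edges have total weight at most $h$ with probability at most $h^m/m!$. Hence the expected number of tours of length at most $h$ is at most $h^n/(2n)$, and whp $\OPT>1$. The \emph{scale} of a tour $x$ is the power of two $h$ with $h\le w(x)<2h$. Summing over the scales gives the following.

\begin{lemma}\label{lem:union}
Suppose that for each tour $x$ an event $B_x$ has probability at most $(8h)^{-n}$, conditional on any weights of the edges of $x$ that give it scale $h\ge1$. Then whp no $B_x$ occurs.
\end{lemma}

\subsection{Random Graphs}

For a sum $Y$ of independent indicators with mean $\mu$, we use the Chernoff bounds, in particular $\prob(Y\le\mu/2)\le e^{-\mu/8}$ and $\prob(Y\ge t)\le(e\mu/t)^t$. We also need three results from the literature.

\begin{thm}[Janson's inequality, {\cite[Theorem 2.14]{JLR}}]\label{thm:janson}
Let $(E_i)$ be a finite family of edge sets and $H\sim G(n,p)$. Let $\mu=\sum_ip^{|E_i|}$, and let $\bar\Delta=\sum p^{|E_i\cup E_j|}$, summed over all ordered pairs $(i,j)$ with $E_i\cap E_j\neq\emptyset$, including $i=j$. Then $H$ contains no $E_i$ with probability at most $\exp(-\mu^2/(2\bar\Delta))$.
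\end{thm}

\begin{thm}[{\cite[special case of Theorem 1.2]{HKS}}]\label{thm:hks}
Let $\Gamma$ be a graph on $m$ vertices, with $m$ large. Suppose that every set $S$ of at most $m/14$ vertices has at least $12|S|$ neighbours outside $S$, and that any two disjoint sets of at least $m/\log^2m$ vertices are joined by an edge. Then any two vertices are joined by a Hamilton path.
\end{thm}

\begin{thm}[{\cite[Corollary 2.3]{KS06}}]\label{thm:mix}
Let $\log^2n/n\le q\le1/2$. Whp all vertex sets $S,U$ of $G(n,q)$ satisfy $\bigl|e(S,U)-q|S||U|\bigr|=O(\sqrt{nq|S||U|})$, where $e(S,U)$ counts the adjacent pairs in $S\times U$.
\end{thm}

\begin{lemma}\label{lem:expand}
For every $\alpha>0$ there is $c>0$ such that, for $q$ as above, whp $G(n,q)$ has the following properties.
\begin{enumerate}[(i)]
\item If $|X|\ge2\alpha n$, then at most $1/(cq)$ vertices have fewer than $\alpha nq$ neighbours in $X$.
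\item If every vertex of $S$ has at least $\alpha nq/2$ neighbours in $U$, then $|U|\ge2c\min\{n,nq|S|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:mix}, the set $S$ of vertices in (i) satisfies $q|S||X|/2=O(\sqrt{nq|S||X|})$. In (ii), either $|U|\ge\alpha n/4$ or $\alpha nq|S|/4=O(\sqrt{nq|S||U|})$.
\end{proof}

\subsection{Closing Paths into Tours}\label{sec:closing}

Let $p=20\delta$. Whp the graph $G=G_p$ has the following properties.
\begin{enumerate}[(G1)]
\item All degrees are at least $0.9np$.
\item Any two vertices have at most $6np^2$ common neighbours.
\item Any two disjoint sets of $b=np/100$ vertices are joined by an edge.
\end{enumerate}
The first two follow from Chernoff bounds. The third fails with probability at most $n^{2b}e^{-pb^2}=n^{-2b}$.

\begin{lemma}\label{lem:quick}
Assume (G3). Let $P$ be any Hamilton path on $V$, with ends $s$ and $t$. Let $A\subseteq N_G(s)$ and $B\subseteq N_G(t)$ each have at least $np/3$ elements. Then a tour arises from $P$ by deleting two edges, each containing a vertex of $A\cup B$, and adding three edges of $G$.
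\end{lemma}

\begin{proof}
Direct $P$ from $s$ to $t$, and write $v^-,v^+$ for the predecessor and successor of $v$. Discard the first two and last two vertices of $P$ from $A$ and $B$. Comparing medians gives $A'\subseteq A$ and $B'\subseteq B$ of size $np/10$, one of which entirely precedes the other. If $A'$ comes first, choose $a\in A'$ and $b\in B'$ with $a^-b^+\in G$, and replace $aa^-,bb^+$ by $sa,tb,a^-b^+$. Otherwise choose them with $a^-b^-\in G$, and replace $aa^-,bb^-$ by $sa,tb,a^-b^-$.
\end{proof}

A \emph{rotation} of a path joins one of its ends to an inner vertex, the \emph{pivot}, and deletes the old edge at the pivot that leads towards this end.

\begin{lemma}\label{lem:cheap}
Whp every Hamilton path on $V$ can be turned into a tour by at most $\log n$ rotations and one closing edge, with all new edges of weight at most $4\log^2n/n$.
\end{lemma}

\begin{proof}
Take layers $H_0,H_1$ of density $q=\log^2n/n$. Reveal $H_0$, which whp has minimum degree at least $nq/2$. Fix a path $P$ and one of its ends. Let $S_i$ be the set of other ends obtainable by $i\le\log n$ rotations that add edges of $H_0$, and fix one such path for each $u\in S_i$. It has at least $nq/4$ pivots in $N_{H_0}(u)$ that meet no changed edge. For these pivots, the new end is a neighbour of the pivot on $P$. Lemma~\ref{lem:expand}(ii) gives $|S_{i+1}|\ge c\min\{n,nq|S_i|\}$, so we reach $cn$ ends after $o(\log n)$ rotations.

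For each of these $cn$ paths, repeat the argument at the other end. This yields $c^2n^2/2$ pairs of ends. The layer $H_1$ misses them all with probability at most $e^{-c^2n^2q/2}=o(1/n!)$.
\end{proof}

A \emph{$k$-cover} is a graph on $V$ with maximum degree at most two and at most $k$ components.

\begin{lemma}\label{lem:cover}
Fix $k$. Whp the following holds for every $k$-cover $F$.
\begin{enumerate}[(i)]
\item There is a tour of length at most $w(F)+O(\delta)$ at distance $O(1)$ from $F$.
\item There is a sequence of $O(\log n)$ $k$-covers from $F$ to a tour, with consecutive ones at distance $O(1)$, and all of weight at most $w(F)+O(\log^3n/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete one edge from each cycle of $F$, and join the resulting paths into a tour by at most $k$ \emph{dummy} edges. While a dummy edge remains, delete it and close the resulting Hamilton path. Use Lemma~\ref{lem:quick} for (i) and Lemma~\ref{lem:cheap} for (ii). The intermediate graphs, with their dummy edges left out, are $k$-covers.
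\end{proof}

\section{A Deep Locally Optimal Tour}

We begin with the lower bound in Theorem~\ref{thm:depth}. In this section $p=\delta/40$, $G=G_p$, and $N(u)$ is the neighbourhood of $u$ in $G$. An edge is \emph{admissible} if its weight lies in $[p/8,p/4]$. Two disjoint edges of $G$ \emph{conflict} if they lie on a common 4-cycle of $G$.

\begin{lemma}\label{lem:trap}
Whp there is a tour of length at least $n\delta/320$ that every 2-change lengthens by at least $\delta/80$.
\end{lemma}

\begin{proof}
It suffices to find a tour of admissible edges without conflicts. Each of its 2-changes removes weight at most $p/2$ and adds an edge heavier than $p$.

Split $V$ into one vertex $s$ and sets $V_1,\dots,V_r$ of size between $n^{0.6}$ and $2n^{0.6}$. Before round $i$, we have a conflict-free admissible path $P$ from $s$ to some vertex $t$. It covers $U=\{s\}\cup V_1\cup\dots\cup V_{i-1}$ and depends only on the weights inside $U$. We extend it through $V_i$.

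For $u\in V_i\cup\{s,t\}$, let $S_u$ be the set of $P$-neighbours of the vertices in $N(u)\cap U$. For $v\in V_i$, call $uv$ \emph{compatible} if $N(v)$ misses $S_u\setminus\{u\}$. This relation is symmetric on $V_i$, and a compatible edge conflicts with no edge of $P$.

With probability $1-n^{-\omega(1)}$, all degrees in $G$ are at most $2np$, so that $|S_u|\le4np$, and all codegrees are at most $\log^2n$. With the same probability, $|S_u\cap S_{u'}|\le\log^2n$ for distinct $u,u'\in V_i$. Indeed, given $S_u$, the expected number of neighbours of $u'$ among the $P$-neighbours of $S_u$ is at most $8np^2\le\log n$. In the conditional estimates below, we use these bounds only for sets that have already been revealed. Note that $(1-p)^{4np}\ge\alpha:=n^{-0.01}$. Put $b=n^{0.56}$. The following four statements hold with probability $1-o(1/n)$.

\emph{(a) Every $u\in V_i\cup\{s,t\}$ has at least $n^{0.08}$ compatible admissible edges to $V_i$.} Given $S_u$, its edges to $V_i$ qualify independently, each with probability at least $\alpha p/8$.

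\emph{(b) Any two disjoint sets $A,B\subseteq V_i$ of size $b$ are joined by more than $20b$ compatible admissible edges.} Reveal $S_u$ for all $u\in A$. For $v\in B$, let $Y_v$ count the $u\in A$ that are compatible with $v$. The $Y_v$ are independent, $\expect Y_v\ge\alpha b$, and
\[
 \frac{\operatorname{Var}Y_v}{(\expect Y_v)^2}\le\frac1{\alpha b}+(1-p)^{-\log^2n}-1\le\frac{n^{-0.4}}4 .
\]
By Chebyshev's inequality, the probability that half of the $Y_v$ are below $\alpha b/2$ is at most $2^bn^{-0.2b}$. There are at most $(e|V_i|/b)^{2b}\le n^{0.09b}$ pairs $(A,B)$, so we may assume that each has $\alpha b^2/4$ compatible edges. Compatibility does not depend on the weights inside $V_i$. The expected number of admissible edges among these is thus at least $bn^{0.05}$, and a Chernoff bound proves (b).

\emph{(c) Any $k\le13b$ vertices span at most $kn^{0.07}$ edges of $G$.} The expected number is at most $kn^{0.065}$, so each of the at most $n^k$ sets fails with probability at most $\exp(-kn^{0.07})$.

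\emph{(d) In $G[V_i\cup\{s\}]$ and in $G[V_i\cup\{t\}]$, every vertex has fewer than $20$ edges that lie on 4-cycles.} Otherwise there are ten 4-cycles through one vertex, each with an edge that is not in the earlier ones. Each of them brings $j\le3$ new vertices and at least $j+1$ new edges. Since $|V_i|^jp^{j+1}\le n^{-0.2+o(1)}$, the expected number of such subgraphs is at most $n^{0.6-2+o(1)}$.

Let $\Gamma$ consist of the compatible admissible edges inside $V_i$ that lie on no 4-cycle of $G[V_i]$. By (b) and (d), it has an edge between any two disjoint sets of size $b$. By (a), (c) and (d), every set $S$ with $|S|\le b$ has at least $12|S|$ outside neighbours. A set with $b<|S|\le|V_i|/14$ has at least $|V_i|-|S|-b\ge12|S|$ of them. So Theorem~\ref{thm:hks} applies to $\Gamma$.

By (a) and (d), there is $u\in V_i$ such that $tu$ is compatible, admissible, and on no 4-cycle of $G[V_i\cup\{t\}]$. Extend $P$ by $tu$ and by a Hamilton path of $\Gamma$ starting at $u$. This creates no conflict. In the last round, choose also $u'\in V_i$ with the corresponding properties for $s$, and with $u'\notin N(u)\cup N(t)$. The codegree bound allows this, and it ensures that $su'$ and $tu$ do not conflict. Let the Hamilton path end at $u'$, and add $su'$.
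\end{proof}

\section{Simulating Exchanges by 2-Changes}

In this section we prove Theorem~\ref{thm:exchange}. The plan is to make a suitable light edge appear somewhere in the tour, use it in a few switches, and then restore it and make it disappear again. We do this $\Theta(\log n)$ times, but with only boundedly many such edges present at once. Each use gains a constant factor of freedom, and together these factors let us reach the prescribed tour.

\subsection{Temporary Edges and Temporary Subtours}

A \emph{reversal} of a path is a switch that reverses a subpath and keeps the ends of the path.

\begin{lemma}\label{lem:catalyst}
For every $\theta>0$ there are $c,C>0$ such that whp the following holds. For every path $W$ on $\theta n$ vertices, the layers $H_0,H_1,H_2$ determine a set $\mathcal P(W)$ of at least $cn^2$ ordered pairs of vertices of $W$. For each $(a,b)\in\mathcal P(W)$, at most $\log n$ reversals turn $W$ into a path containing $ab$, and every path $W'$ on the way satisfies $w(W'\setminus(W\cup\{ab\}))\le C\delta$.
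\end{lemma}

\begin{proof}
Give $H_0$ density $q=\delta/\log n$, and give $H_1,H_2$ density $p=K\delta$ for a large constant $K$. Then $npq=K$ and $nq^2=1/\log n$. Reveal $H_0$, and assume Lemma~\ref{lem:expand} with $\alpha=\theta/5$ and constant $c_1$. Fix and direct $W$. Let $X$ be the set of inner vertices of its second half. Call a vertex \emph{rich} if it has at least $\alpha nq$ $H_0$-neighbours in $X$. All but $1/(c_1q)$ vertices are rich.

Fix an edge $vv^+$ in the first half of $W$. We only reverse subpaths that begin directly after $v$, and we call the current successor $u$ of $v$ the \emph{tip}. The reversal with pivot $a$ replaces $vu,a'a$ by $va',ua$, where $a'$ is the current predecessor of $a$. The new tip is $a'$. We construct sets $S_j$ of $s_j=2^js_0$ rich vertices, where $s_0=\frac12\alpha K^2\log n$. Each vertex of $S_j$ is the tip of a fixed path obtained by $j+1$ reversals.

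Test $\alpha n$ rich vertices $u\in X$ for the event $vu,v^+u^+\in H_1$. We expect $2s_0$ successes, and we get $s_0$ of them except with probability $e^{-s_0/4}$. They form $S_0$, by means of the pivots $u^+$.

Suppose that $S_j$ is given. Each $u\in S_j$ has at least $\alpha nq/2$ $H_0$-neighbours $a\in X$ that meet no changed edge of its path and are not next to $u$ on it. The reversal with such a pivot has a $W$-neighbour of $a$ as its new tip. By Lemma~\ref{lem:expand}(ii), the set $S_j^*$ of all these new tips has size at least $c_1\min\{n,nqs_j\}$. If $s_j\ge1/q$, we stop and put all pairs $(v,u)$ with $u\in S_j^*$ into $\mathcal P(W)$.

Otherwise, we test $c_1nqs_j/4$ rich vertices $u\in S_j^*$ for the event $vu\in H_2$, choosing them among those not yet tested in $H_2$. There are enough of them: the earlier tests number at most $c_1nqs_j/4$, and $1/(c_1q)\le c_1nqs_0/4$ for large $K$. We expect $c_1Ks_j/4\ge4s_j$ successes. Except with probability $e^{-s_j/2}$ we get $2s_j$ of them, and they form $S_{j+1}$.

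The construction fails with probability at most $2e^{-s_0/4}$. If it succeeds, it yields $c_1n$ pairs, each after at most $\log_2(1/q)+3\le\log n$ reversals. The new edges of any path on the way are at most $\log n$ edges of $H_0$, one edge of $H_1$, and the edge from $v$ to the tip. The latter lies in $H_1\cup H_2$ except in the final path. This gives the weight bound.

Run the construction for $\theta n/5$ disjoint edges $vv^+$. The runs test different edges, so they are independent. Half of them fail with probability at most $2^n(2n^{-\alpha K^2/8})^{\theta n/10}\le n^{-2n}$, for large $K$. There are at most $n^n$ paths $W$.
\end{proof}

A switch may split a tour into two cycles. This is harmless as long as the cycles are long.

\begin{lemma}\label{lem:lift}
For all $\theta>0$ and $g$ there is $C$ such that whp the following holds. Let $z_0,\dots,z_L$ be 2-factors, with consecutive ones differing by a switch, and let $z_0,z_L$ be tours. Suppose that all $z_i$ contain the same $g$ disjoint paths on $\theta n$ vertices, called guards, and that every cycle of every $z_i$ contains a guard. Then there is a walk from $z_0$ to $z_L$ with at most $CL$ steps and height at most $\max_iw(z_i)+C\delta$.
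\end{lemma}

\begin{proof}
A \emph{patch} is a switch that removes one edge from each of two guards, involves only their inner vertices, and adds two edges of $G_{K\delta}$. If the guards are directed, then patches come in two kinds: those that join tails to heads, and those that join tail to tail and head to head. We fix vertex-disjoint patches, one of each kind for every pair of guards. To find them, cut the interior of each guard into $2g$ equal parts and reserve two parts for each patch. A given patch is missing with probability at most $\exp(-(\theta n/(7g))^2K^2\delta^2)\le n^{-2n}$ for large $K$. There are at most $n^n$ choices of guards.

Let $z$ be one of the $z_i$. We regard the patches as edges of a multigraph whose vertices are the cycles of $z$. If $\mathcal T$ is a forest in this multigraph, then applying its patches gives a 2-factor $z+\mathcal T$ with one cycle for each component of $\mathcal T$.

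\begin{fact}
Let $\mathcal T$ have two components, and put $z'=z+\mathcal T$. Let $Q$ be a patch, or a switch that avoids the inner vertices of the guards, such that $z'+Q$ is a tour. For any two guards on different cycles of $z'$, there is a patch $Q'\ne Q$ between them such that $z'+Q$, $z'+Q+Q'$, $z'+Q'$ is a walk.
\end{fact}

Indeed, when two cycles are merged by a switch, the new cycle runs through each of them in one direction. So a direction of the tour $z'+Q$ directs every guard. Let $Q'$ be the patch that joins tail to tail and head to head. It is not $Q$, which joins tails to heads, and it is a 2-change of $z'+Q$. Moreover, $z'+Q'$ is a tour because $Q'$ merges the two cycles of $z'$.

Using the Fact once or twice, we can replace any patch that merges the cycles of $z'$ by any other such patch. Any two spanning trees are related by at most $g$ exchanges of single edges. So the tours $z+\mathcal T$, for spanning trees $\mathcal T$, are joined to each other by walks of $O(1)$ steps.

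Now let $z$ and $z+Q$ be consecutive 2-factors. If they have equally many cycles, then they have the same spanning trees $\mathcal T$, and $z+\mathcal T$ and $z+Q+\mathcal T$ differ by a 2-change. Otherwise we may assume that $Q$ merges two cycles. A spanning tree $\mathcal T$ for $z+Q$ is then a forest with two components for $z$. The Fact joins $z+Q+\mathcal T$ to $z+\mathcal T+Q'$, and $\mathcal T\cup\{Q'\}$ is a spanning tree for $z$. Every tour we have used is some $z_i$ with at most $g$ patches applied.
\end{proof}

\subsection{A Sparse Pattern of Switches}\label{sec:pattern}

Let $x,y$ be tours with $|x\setminus y|=k$. We call the $2k$ ends of the edges of $x\setminus y$ \emph{ports}. Each port lies at a vertex, and a vertex carries at most two ports. The edges of $x\setminus y$ give a perfect matching $M_0$ on the ports. Every vertex meets equally many edges of $x\setminus y$ and $y\setminus x$, so we can represent $y\setminus x$ by a second perfect matching $M_1$ on the ports.

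From $M_0$ and $M_1$ we build an abstract graph $\Gamma$, together with a sequence of switches. Initially, $\Gamma$ consists of the ports and has no edges. Its other vertices come in adjacent pairs $[ab]$, called \emph{nodes}. A \emph{chain} is a sequence $u[a_1b_1]\cdots[a_rb_r]v$ between two ports, whose \emph{links} $ua_1,b_1a_2,\dots,b_rv$ are edges of $\Gamma$. In the eventual 2-factor, the links of the current chains are present, and the edges $a_ib_i$ are absent. We use three operations, with a parameter $T$.
\begin{description}
\item[Insertion.] Replace a link $st$, or a pair $st\in M_0$, by $s[ab]t$ with a new node. Add $sa,ab,bt$ to $\Gamma$.
\item[Deletion.] Replace $s[ab]t$ by $st$, provided that $st$ is an edge of $\Gamma$ or a pair of $M_1$. This does not change $\Gamma$.
\item[Renewal.] Given $s[a_0b_0]t$ and an existing vertex $z$, do the following for $i=1,\dots,T$: insert $[a_ib_i]$ into the link $b_{i-1}t$, add $sa_i$ to $\Gamma$, and delete $[a_{i-1}b_{i-1}]$. Finally, add $b_Tz$ to $\Gamma$.
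\end{description}
A renewal thus replaces a node by one whose right end is adjacent to $z$. Its mirror image does the same for the left end. We give the new node the name of the old one.

Two chains $u[ab]v$ and $u'[a'b']v'$ can now trade their ends as follows.
\begin{enumerate}
\item Insert $[cd]$ into the link $b'v'$.
\item Renew $[a'b']$ so that $b'$ is adjacent to $v$.
\item Renew $[cd]$ so that $c$ is adjacent to $b$.
\item Switch the links $bv,b'c$ to $bc,b'v$. The chains become $u[ab][cd]v'$ and $u'[a'b']v$.
\item Renew $[ab]$ so that $b$ is adjacent to $v'$, and delete $[cd]$.
\end{enumerate}
The whole construction first inserts a node into every pair of $M_0$. It then performs at most $k$ trades, after which the chains join the pairs of $M_1$. Finally it deletes the $k$ remaining nodes. At most $k+2$ nodes are in the chains at any time. For large $T$, the graph $\Gamma$ has at most $7kT$ vertices and $13kT$ edges. No vertex is adjacent to two ports, because $t$ is not a port in the renewals in which $z$ is one.

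\begin{lemma}\label{lem:sparse}
Let $J$ be a non-empty set of edges of $\Gamma$. Let $v(J)$ be the number of non-port vertices covered by $J$, and let $\ell(J)$ be the number of renewals all of whose $2T$ new vertices are covered. Then $|J|\le2v(J)+\ell(J)-1$. If $J$ covers no port, then $|J|\le2v(J)+\ell(J)-3$.
\end{lemma}

\begin{proof}
A \emph{block} is the set of vertices created by one renewal, or by one insertion outside the renewals. Each block induces a path. Each of its vertices has one edge to earlier vertices, ports included, except that the two ends of a renewal block have two. Charge each edge of $J$ to the block of its later end.

Consider a block with $v\ge1$ covered vertices. A maximal run of $r$ consecutive covered vertices accounts for at most $(r-1)+r+1=2r$ edges, unless it is an entire renewal block, which accounts for one more. So the block is charged at most $2v$, or $2v+1$ in the exceptional case. If each of its vertices has at most one edge of $J$ to earlier vertices, then it is charged at most $2v-1$. This applies to the first block that meets $J$, which proves the first bound.

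If no port is covered, the first block is charged at most $v-1$. For $v\ge2$, this is at most $2v-3$. For $v=1$ it equals $2v-2$, and the bound $2v-1$ applies to the second block that meets $J$.
\end{proof}

We first embed this pattern for all exchanges that avoid a small set of vertices. Let $\mathsf S(\zeta)$ be the following statement.
\begin{quote}
For every $k$ there is $C$ such that whp every tour $x_0$ has a set $Z$ of at most $\zeta$ vertices with this property: if the tours $x,y$ are at distance at most $k$ from $x_0$, and $x\sd y$ covers no vertex of $Z$, then $x$ and $y$ are $C$-linked.
\end{quote}

\begin{lemma}\label{lem:generic}
The statement $\mathsf S(n^{0.81})$ holds.
\end{lemma}

\begin{proof}
Put $\theta=1/(10k+10)$, $T=\lceil\log n/(40k)\rceil$ and $m=n^{0.8}$. Reveal $H_0,H_1,H_2$ as in Lemma~\ref{lem:catalyst}, and give $H_3$ density $p=K\delta$ for a large constant $K$.

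In $x_0$, mark $3k+2$ disjoint \emph{intervals}. Each consists of three consecutive paths on $\theta n$ vertices: a guard, a \emph{workshop}, and another guard. Consider distinct tours $x,y$ at distance at most $k$ from $x_0$. The graphs $x\sd x_0$ and $y\sd x_0$ together cover at most $2k$ vertices, so we can select $k+2$ intervals that they do not touch. The \emph{type} of $(x,y)$ consists of these intervals and of $M_0,M_1$, with the ports numbered. Since $|x\setminus y|\le k$, there are $O(1)$ types.

We claim that whp, among any $m$ pairs of one type whose differences $x\sd y$ are vertex-disjoint, some pair is $C$-linked. The lemma follows: take a maximal family of unlinked pairs with vertex-disjoint differences, and let $Z$ consist of the $O(m)$ vertices of these differences.

\emph{Embeddings.} Fix $x_0$ and $m$ such pairs, and let $\Gamma$ be their pattern. Assign each node to one of the $k+2$ selected workshops, so that nodes that are in the chains at the same time get different workshops. For the non-port vertices $a$ of $\Gamma$, choose disjoint sets $U_a$ of size at most $n/T$ inside their workshops, such that
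\[
 \mathcal P_{ab}=\mathcal P(W)\cap(U_a\times U_b)
\]
has at least $c'n^2/T^2$ elements for every node $[ab]$ with workshop $W$. Here $c'\in(0,1)$ depends only on $k$. A uniformly random colouring of $V$ with $7kT$ colours provides such sets, by Chebyshev's inequality.

An \emph{embedding} chooses one of the $m$ pairs $(x,y)$, which places the ports, and one element of each $\mathcal P_{ab}$. Since no vertex of $\Gamma$ is adjacent to two ports, the edges of $\Gamma$ have distinct images. For the same reason, an edge common to two embeddings is the image of the same edge of $\Gamma$ in both.

Take two independent uniformly random embeddings. If they share the images of a set $J$ of edges, then they agree on $v(J)$ given vertices. This has probability at most $(T/(c'n))^{v(J)}$. If $J$ covers a port, then they also use the same pair $(x,y)$, which contributes a factor $1/m$. By Lemma~\ref{lem:sparse}, the quantities in Theorem~\ref{thm:janson} satisfy
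\[
 \frac{\bar\Delta}{\mu^2}\le\max\Bigl\{\frac pm,\,p^3\Bigr\}\sum_{J\neq\emptyset}p^{-\ell(J)}\Bigl(\frac T{c'np^2}\Bigr)^{v(J)} .
\]
For large $K$, we have $T/(c'np^2)\le e^{-20k}$. Since $v(J)\ge2T\ell(J)$, each term of the sum is at most $(np)^{-\ell(J)}\le1$. There are at most $2^{13kT}\le n^{1/4}$ terms. Hence $H_3$ contains no embedding with probability at most $\exp(-n^{1.04})$. There are only $n^{O(n)}$ choices of $x_0$ and of the $m$ pairs, so whp an embedding exists for all of them.

\emph{From an embedding to a walk.} Start from $x$ and follow the construction of $\Gamma$. To insert $[ab]$ into $st$, first make $ab$ appear in its workshop by Lemma~\ref{lem:catalyst}, and then switch $st,ab$ to $sa,bt$. To delete a node, perform the opposite switch and undo the reversals. This leads from $x$ to $y$ through $O(\log^2n)$ 2-factors.

All edges of $x\setminus y$ are removed before the final deletions bring in the edges of $y\setminus x$. So each 2-factor consists of part of $x$ or part of $y$, of $O(1)$ edges of $H_3$, and of the new edges in $k+2$ workshops. Its weight is at most $\max\{w(x),w(y)\}+O(\delta)$. A cycle that misses the selected workshops would be a proper subgraph of $x$ or $y$, which is impossible. A cycle that meets one of them contains a guard, since each workshop is cut in at most one place. Lemma~\ref{lem:lift} now shows that $x$ and $y$ are $C$-linked.
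\end{proof}

\subsection{Removing the Exceptional Vertices}

\begin{lemma}\label{lem:shrink}
$\mathsf S(n^{0.81})$ implies $\mathsf S(n^{0.4})$, and $\mathsf S(n^{0.4})$ implies $\mathsf S(0)$.
\end{lemma}

\begin{proof}
Let $p=20\delta$ and $G=G_p$, as in Section~\ref{sec:closing}. Given $k$ and $x_0$, let $Z$ be provided by the hypothesis for a sufficiently large $k'=k'(k)$. For $A\subseteq V$, let $A^+$ consist of $A$ and its neighbours on $x_0$. Define
\[
 Z'=\{u:|N_G(u)\cap Z^+|>np/10\}.
\]
If $Z'$ had $j=n^{0.4}$ vertices, then (G2) would give $|Z^+|\ge jnp/10-3j^2np^2>n^{0.9}$. So $|Z'|<n^{0.4}$. If $|Z|\le n^{0.4}$, then $Z'$ is empty. We show that $Z'$ has the required property for $k$.

Let $x,y$ be at bounded distance from $x_0$, and suppose that $x\sd y$ avoids $Z'$. Call a vertex \emph{free} if it is not in $Z^+\cup Z'^+$, and not within three steps on $x_0$ of a vertex covered by $x\sd x_0$ or $y\sd x_0$. A free vertex has the same neighbours on $x_0$, $x$ and $y$, and they lie outside $Z\cup Z'$. By (G1), every vertex outside $Z'$ has at least $0.7np$ free neighbours in $G$.

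Suppose that $x\sd y$ covers some $u\in Z$, with $uv\in x\setminus y$ and $uv'\in y\setminus x$. Take two disjoint sets of $np/100$ free neighbours of $v$, and two such sets for $v'$. By (G3), all but $8np/100$ vertices lie outside these four sets and have a neighbour in each. So there is a free vertex $b\in N_G(u)$ with two free neighbours $a_1,a_2\in N_G(v)$ and two free neighbours in $N_G(v')$.

In $x$, move $a_1$ and $a_2$ to the positions directly before and after $b$. Treat the new edges other than $a_1b,ba_2$ as dummy edges. Their ends lie outside $Z\cup Z'$. Eliminate them one by one with Lemma~\ref{lem:quick}, taking for $A$ and $B$ free vertices that are not within one step of $a_1,a_2,b$ or of any edge changed so far. We obtain a tour $x_1$ that contains $uv$, $a_1b$ and $ba_2$, and satisfies $w(x_1)\le w(x)+O(\delta)$. The difference $x\sd x_1$ has bounded size and avoids $Z\cup Z'$. By the hypothesis, $x$ and $x_1$ are linked.

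Direct $x_1$ so that $v$ follows $u$, and let $a_i$ be the successor of $b$. Replacing $uv,ba_i$ by the edges $ub,va_i$ of $G$ is a 2-change. Call the result $x_2$. Construct $y_2$ from $y$ in the same way, with the same $b$.

Both $x_2$ and $y_2$ contain $ub$, and neither contains $uv$ or $uv'$. So the degree of $u$ in the symmetric difference has dropped by two, and no other vertex of $Z$ has gained degree. The difference still avoids $Z'$. After at most $2k$ such rounds it avoids $Z$, and the two current tours are linked by the hypothesis. Each round changes a number of edges bounded by an absolute constant, which determines $k'$. Each round increases the lengths by $O(\delta)$. Concatenating the $O(1)$ walks proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Lemmas~\ref{lem:generic} and~\ref{lem:shrink} give $\mathsf S(0)$. Apply it with $x_0=x$.
\end{proof}

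\section{Finding Short Tours in Random Instances}

Theorem~\ref{thm:exchange} lets us change boundedly many edges at a time. We now show that such changes can shorten every tour longer than $\OPT+\eps$. To obtain the correct temperature, we must also make sure that not too many tours are sent to the same shorter tour.

\subsection{Chaining Local Improvements}

A \emph{$(\rho,s)$-forest} is a rooted forest with the following data and properties. Every node has a \emph{head} in $V$. Every non-root node has an \emph{entry} in $V$, and its \emph{jump} is the edge from the head of its parent to its entry. There are at least $\rho n$ roots, with distinct heads. Every node at depth less than $s$ has at least $\rho n$ children, with distinct entries and distinct heads. A \emph{branch} is a path from a root to depth $s$, and the $s$ jumps of any branch are distinct.

\begin{lemma}\label{lem:search}
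Fix a $(\rho,s)$-forest with $s\le\rho n/20$, and let $100/\rho\le d\le n$. Suppose that the edges that occur as jumps are open independently, each with probability at least $d/n$. With probability at least $1-2e^{-\rho^2dn/200}$, at least $(\rho d/400)^s/(2n)$ branches have only open jumps. In particular, at least one branch does.
\end{lemma}

\begin{proof}
First let the edges be open with probability $r=100/(\rho n)$. Run a depth-first search that marks the head of every node it visits. At the current node, it picks an untried child whose entry and head are both unmarked, tests its jump, and moves there if the jump is open. If there is no such child, it abandons the node and returns to the parent, or to a new root with an unmarked head. It stops when it reaches depth $s$ or has marked $\rho n/4$ vertices.

No edge is tested twice, since tests go from a marked vertex to an unmarked one, and the visited nodes have distinct heads. If depth $s$ is not reached, then at least $\rho n/5$ nodes were abandoned, each after at least $\rho n/2$ tests. So the first $\rho^2n^2/10$ tests contain at most $\rho n/4$ successes, whereas $10\rho n$ are expected. This has probability at most $e^{-\rho n}$.

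In general, we may assume that the open edges contain the union of $m=\lfloor\rho d/100\rfloor\ge\rho d/200$ independent sets of density $r$. With probability at least $1-e^{-\rho nm}$, one of these sets contains the jumps of a branch. Given the union, its edges belong to a given set independently, each with probability $r/(1-(1-r)^m)\le2/m$. If the union contains fewer than $(m/2)^s/(2m)$ branches, then with conditional probability at least $1/2$ no single set contains one. So this happens with probability at most $2e^{-\rho nm}$.
\end{proof}

We apply the lemma as follows. Fix and direct a tour $x$. The nodes of the forest carry \emph{worms}: graphs on $V$ that consist of one path, with one end as the head, and possibly some cycles. The roots are the $n$ paths $x\setminus\{uu^+\}$, with head $u$. A child is given by a \emph{piece}, which is a path whose edges are alternately in $x$ and outside $x$, beginning and ending in $x$. Its first vertex is the entry, and its last vertex is the new head. To obtain the child's worm, we add the jump and take the symmetric difference with the piece.

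We always require that the jump is not in $x$, and that the piece is vertex-disjoint from $uu^+$ and from the earlier pieces. The jumps and pieces of a branch then form a path, its \emph{trace}. The final worm and the trace determine $x$.

Two simple bounds will help to count traces. By Markov's inequality, whp
\begin{equation}\label{eq:paths}
 G_{D/n}\text{ has at most }n^4D^L\text{ paths with }L\text{ edges, for all positive integers }D,L\le n.
\end{equation}
Moreover, whp
\begin{equation}\label{eq:degrees}
 \text{at most }n/j\text{ vertices have degree above }20j\text{ in }G_{2j/n},\text{ for all positive integers }j\le n.
\end{equation}
Indeed, $\lceil n/j\rceil$ such vertices would meet at least $10j\lceil n/j\rceil$ edges, which is at least five times the expected number. This has probability at most $2^n(e/5)^{10n}$.

\begin{lemma}\label{lem:rotate}
There is $C_0$ such that whp the following holds. Let $x$ be a tour of scale $h$, and let $j,d\le n$ and $s\le n^{0.6}$ be positive integers. Let $E\subseteq x$ consist of $\rho n$ edges of weight at most $2j/n$, where
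\[
 \rho\ge n^{-0.1},\qquad\rho j\ge8,\qquad\rho^2d\ge C_0\log(2h).
\]
Then there is a family of at least $(\rho d/2000)^s/(2n)$ branches whose worms are Hamilton paths, whose pieces are single edges of $E$, and whose jumps have weight at most $d/n$. For given $j$ and $s$, any Hamilton path is the final worm of at most $2(20j)^s$ of these branches, counted over all $x$.
\end{lemma}

\begin{proof}
Fix a matching $E'\subseteq x$ of size $\rho n/4$. At any node, all but $O(s)$ of its edges can serve as pieces. We take as the entry the end that is farther from the head along the current path, so that the step is a rotation. This defines a $(\rho/5,s)$-forest. Given the weights of $x$, apply Lemma~\ref{lem:search} with the edges of $G_{d/n}$ open. Summed over all $E'$, $d$ and $s$, the failure probability is at most $2^{n+1}n^2(2h)^{-C_0n/5000}\le(8h)^{-n}$. By Lemma~\ref{lem:union}, whp no failure occurs.

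By \eqref{eq:degrees}, at least $\rho n-2n/j\ge3\rho n/4$ edges of $E$ have both ends of degree at most $20j$ in $G_{2j/n}$. Choose $E'$ among them. A rotation can be undone once we know the edge that it removed. This edge joins the new head to one of its at most $20j$ neighbours in $G_{2j/n}$. The final head is one of two vertices, which gives the last claim.
\end{proof}

For tours of bounded length, we will take the pieces from the difference with an optimal tour. We have to show that these pieces rarely create short cycles.

A \emph{configuration} consists of two tours $x,y$ and a matching $M_1$ on their ports, as in Section~\ref{sec:pattern}. Given $h_0\ge1$, call it \emph{short} if $w(x),w(y)\le h_0$. For given $x$ and a given set $x\setminus y$ of size $m$, there are at most $2^mm!$ perfect matchings on the ports. Each resulting configuration is short with probability at most $(h_0^n/n!)(h_0^m/m!)$. Hence
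\begin{equation}\label{eq:config}
 \text{the expected number of short configurations is at most }(4h_0^2)^n .
\end{equation}
Fix $\ell\ge2$. The \emph{run} of a port starts at that port and follows $M_0$ and $M_1$ alternately, until it has traversed $\ell$ edges of $x$. Together, the $2m$ runs traverse every edge of $x\setminus y$ exactly $2\ell$ times, and every edge of $y\setminus x$ exactly $2\ell-2$ times. A run is \emph{$\theta$-tangled} in a graph $F$ if two of its $\ell$ edges of $x$ have ends that are fewer than $\theta n$ steps apart in $F$. This includes edges that coincide or share a vertex. A run that is not tangled is therefore a piece.

\begin{lemma}\label{lem:tangle}
For all $h_0$, $\ell$ and $\eta>0$, and all sufficiently small $\theta>0$, whp the following holds. For every short configuration, and every graph $F$ of maximum degree at most two with $|F\sd x|\le\sqrt n$, at most $\eta n$ runs are $\theta$-tangled in $F$.
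\end{lemma}

\begin{proof}
Fix $x$, $F$ and $x\setminus y$, where we may assume $m>\eta n/2$. Let $M_1$ be a uniformly random perfect matching on the ports. A run shares an edge of $x$ with at most $2\ell^2$ runs. So if more than $\eta n$ runs are tangled, then there are $a=\lfloor\eta n/(4\ell^2)\rfloor$ tangled runs that pairwise share no edge of $x$.

Fix their first ports, in at most $4^n$ ways, and reveal $M_1$ along these runs in turn. Stop a run as soon as it becomes tangled, and give up if it meets an edge of an earlier run. Every step reveals the partner of a new port, which is uniform among at least $m$ ports. At most $20\ell\theta n$ of them make the run tangled. So the fraction of matchings that violate the conclusion is at most $4^n(40\ell^2\theta/\eta)^a$.

Insert this factor into the computation of \eqref{eq:config}, and sum over the $e^{o(n)}$ graphs $F$ for each $x$. For small $\theta$, the result tends to zero.
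\end{proof}

\subsection{Shortening Every Tour}

\begin{lemma}\label{lem:descent}
For every $\eps>0$ there are $k$ and $C_1\ge1$ such that whp the following holds. To every tour $x$ with $w(x)>\OPT+\eps$, one can assign a probability distribution $\kappa(x,\cdot)$ on shorter tours, with two properties.
\begin{enumerate}[(i)]
\item If $\kappa(x,z)>0$, then there is a sequence of $O(\log^4n)$ $k$-covers from $x$ to $z$, with consecutive ones at distance $O(1)$, and all of weight at most $w(x)$.
\item For every tour $z$,
\[
 \sum_x\kappa(x,z)\exp\Bigl(-C_1n\,\frac{w(x)-w(z)}{w(x)}\Bigr)\le\frac14 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\lceil\log^4n\rceil$, and let $h_0$ be a sufficiently large constant power of two. Let $x$ have scale $h$. For a power of two $j$, \emph{class $j$} consists of the edges of $x$ with weight in $[j/n,2j/n)$. We write $t=j/h$, and we call the class \emph{large} if $t\ge1/4$ and it has at least $t^{-5/4}n/40$ edges. A class with $t\ge1/4$ that is not large has total weight less than $ht^{-1/4}/20$. Some class is large, since otherwise
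\[
 w(x)<\frac h4+\frac h{20}\sum_{t=1/4,1/2,1,\dots}t^{-1/4}<h .
\]

We distinguish four cases, and we use the first that applies. In each case we construct a worm $F$, possibly at random, with $w(F)\le w(x)-g$ for some $g\ge s/n$. It is reached through at most $s+1$ $k$-covers of decreasing weight, at bounded distance from one to the next. Lemma~\ref{lem:cover}(ii) then leads from $F$ to a tour $z$ with $w(z)\le w(x)-g/2$. We let $\kappa(x,\cdot)$ be the distribution of $z$. This gives (i).

For a given $z$, there are $e^{O(\log^2n)}$ possible worms $F$, and $O(\log^2n)$ possible cases and values of $h$ and $j$. For (ii), it therefore suffices to fix all of these and to show that
\begin{equation}\label{eq:load}
 e^{-C_1ng/(4h)}\sum_x\prob(x\text{ produces }F)\le n^{O(1)}e^{-s}
\end{equation}
when $C_1$ is large enough.

\medskip\noindent\textbf{Case 1: some edge of $x$ has weight at least $sh/n$.}
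Delete it to obtain $F$, and put $g=sh/n$. Since $F$ determines $x$, inequality \eqref{eq:load} holds. In the remaining cases, all large classes have $t\le s$.

\medskip\noindent\textbf{Case 2: $h\ge h_0$, and some large class has $t\le h^{1/4}$.}
Apply Lemma~\ref{lem:rotate} to $\rho n$ edges of this class, with $\rho=t^{-5/4}/40$ and $d=j/2$. Its conditions hold, since $\rho j\ge\rho^2d\ge h^{5/8}/3200$. Let $F$ be the final worm of a uniformly random branch of the family. Every step gains at least $j/(2n)$, so we can take $g=sj/(2n)$. The left side of \eqref{eq:load} is at most
\[
 e^{-C_1st/8}\cdot2(20j)^s\cdot2n\Bigl(\frac{4000}{\rho j}\Bigr)^s=4n\bigl(O(t^{5/4})\,e^{-C_1t/8}\bigr)^s .
\]
Since $t\ge1/4$, this is at most $4ne^{-s}$ for large $C_1$.

\medskip\noindent\textbf{Case 3: some large class has $t\ge\max\{h,h_0\}^{1/4}$.}
The edges of this class may be too rare to be reached by jumps, so we give each of them many entries. Let $G=G_{t/(10n)}$. Whp the following holds for all powers of two $t\in[h_0^{1/4},s]$ and all sets $U$ of at most $3t^{-1/3}n$ vertices: fewer than $t^{-5/4}n/200$ vertices have at most $20$ neighbours outside $U$ in $G$. Indeed, for a set $S$ of that many vertices, the expected number of edges to $V\setminus(S\cup U)$ is at least $t^{-1/4}n/4000\ge40|S|$. So a given pair $(S,U)$ fails with probability at most $\exp(-t^{-1/4}n/32000)$. There are only $\exp(O(t^{-1/3}n\log t))$ such pairs, and $t$ is large.

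A \emph{fork} is a path $avv'b$ such that $vv'$ is in class $j$, the edges $av,v'b$ are in $G$, and $a$, $b$ and $vv'$ are pairwise at least three steps apart on $x$. We also require that the edges of $x$ at $a$ and $b$ have weight at most $2j/n$. This forbids at most $2n/t$ vertices as ends.

We greedily collect $t^{-1/3}n$ forks whose ends are all distinct, using each edge $vv'$ at most $t$ times. To find the next fork, let $U$ consist of the forbidden vertices and the ends used so far. At least $t^{-5/4}n/40-t^{-4/3}n\ge t^{-5/4}n/80$ edges of the class are still available. So one of them has more than $20$ neighbours outside $U$ at both ends, and it extends to a fork.

We now define a forest whose worms are Hamilton paths. Given such a worm, take a fork that is at least three steps on $x$ from the root's missing edge and from all earlier pieces. This excludes $O(st)$ forks. Delete $vv'$. Add $va$, and delete an edge $aa'$ of $x$ chosen so that no cycle remains. Do the same with $v'b$ and $bb'$. We are left with two paths, and at least one of $a',b'$ is not on the path that contains the head. Make it the entry of the piece $a'avv'bb'$. The child is again a Hamilton path. Every vertex is an $x$-neighbour of at most two ends of forks, so a third of these children have distinct entries and distinct heads. We obtain a $(\rho,s)$-forest with $\rho=t^{-1/3}/4$.

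The forest is determined by the weights of $x$ and by $G$. Given these, the edges outside $x$ have weight at most $j/(5n)$ independently, each with probability at least $d/n$ for $d=j/10$. We have $\rho^2d=t^{1/3}h/160$, and $t$ is large. By Lemmas~\ref{lem:search} and~\ref{lem:union}, whp every $x$ in this case has a branch whose jumps have weight at most $j/(5n)$. Let $F$ be its final worm.

Every step gains at least $j/n-2t/(10n)-j/(5n)\ge j/(2n)$, so we take $g=sj/(2n)$. The trace is a path with $6s$ edges in $G_{2j/n}$, and $j\le t^5$. By \eqref{eq:paths}, the left side of \eqref{eq:load} is at most $e^{-C_1st/8}n^4(2t^5)^{6s}\le n^4e^{-s}$.

\medskip\noindent\textbf{Case 4: $h<h_0$, and no large class has $t\ge h_0^{1/4}$.}
Here there is $j_0=j_0(\eps)$ such that the edges of $x$ heavier than $j_0/n$ have total weight at most $\eps/2$. Let $y$ be an optimal tour, and fix a configuration for $x$ and $y$. It is short. We choose constants in the following order:
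\begin{itemize}
\item $\rho_0=\eps/(2j_0)$ and $\rho=\rho_0/6$;
\item $d\ge100/\rho$ such that $2e^{-\rho^2dn/200}\le(8h_0^2)^{-n}$;
\item $\ell\ge2$ such that $\ell\eps/4\ge d+1$;
\item an integer $D\ge\max\{d,\ \ell j_0,\ 16\ell h_0/\rho_0\}$;
\item $\theta\le\rho_0/(64\ell)$ as in Lemma~\ref{lem:tangle}, with $\eta=\rho_0/8$.
\end{itemize}

The \emph{gain} of a run is the sum of $\min\{w(e),j_0/n\}$ over its edges of $x$, minus the weight of its edges of $y$. The gains of all runs add up to at least $2\ell(w(x)-\eps/2-w(y))\ge\ell\eps$. There are at most $2n$ runs, each with gain at most $\ell j_0/n$. So at least $\rho_0n$ runs have gain at least $\ell\eps/(4n)$. Their edges of $y$ have weight at most $\ell j_0/n$.

To define the children of a worm $F'$, we discard some of these runs:
\begin{itemize}
\item those that are $\theta$-tangled in $F'$, at most $\rho_0n/8$ by Lemma~\ref{lem:tangle};
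\item those with an edge of $x$ heavier than $D/n$, at most $2\ell h_0n/D\le\rho_0n/8$;
\item those that come within $\theta n$ steps in $F'$ of an end of its path, at most $\rho_0n/8+O(1)$, since every vertex is on at most $4\ell$ runs;
\item the $O(s)$ runs that meet an earlier piece or the root's missing edge, or whose jump would lie in $x\cup y$.
\end{itemize}
At least $\rho_0n/2$ runs remain. Every vertex is the first vertex of at most two runs and the last vertex of at most two. Keeping a third of the runs, we obtain a $(\rho,s)$-forest.

Every component of every worm in this forest has at least $\theta n$ vertices. This holds for the roots. When we delete the $\ell$ edges of $x$ in a piece, each component that arises has the same vertices as an old one, or runs between two deleted edges, or runs between a deleted edge and an end of the path. In each case it has at least $\theta n$ vertices, and adding edges only merges components. So all worms are $\lceil1/\theta\rceil$-covers.

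The forest depends only on the configuration and on the weights of $x\cup y$, and its jumps lie outside $x\cup y$. By Lemma~\ref{lem:search} and \eqref{eq:config}, whp every such forest has a branch whose jumps have weight at most $d/n$. Let $F$ be its final worm. Every step gains at least $1/n$, so we take $g=s/n$. The trace is a path with $2\ell s$ edges in $G_{D/n}$. By \eqref{eq:paths}, the left side of \eqref{eq:load} is at most $e^{-C_1s/(4h_0)}n^4D^{2\ell s}\le n^4e^{-s}$.
\end{proof}

\subsection{From Barriers to Running Times}

\begin{lemma}\label{lem:walk}
For every $\eps>0$ there is $C_2$ such that whp, whenever $\kappa(x,z)>0$, there is a walk from $x$ to $z$ with at most $L=C_2\log^6n$ steps and height at most $w(x)+C_2\delta$.
\end{lemma}

\begin{proof}
Replace each intermediate $k$-cover in Lemma~\ref{lem:descent}(i) by the tour from Lemma~\ref{lem:cover}(i). The tours have length at most $w(x)+O(\delta)$, and consecutive ones are at distance $O(1)$. Join them using Theorem~\ref{thm:exchange}.
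\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The upper bound follows from Lemma~\ref{lem:walk}. The lower bound follows from Lemma~\ref{lem:trap}, since whp $\OPT=O(1)$.
\end{proof}

Let $P_\beta$ be the transition matrix of the Metropolis algorithm. It is reversible with respect to $\mu(x)=e^{-\beta w(x)}$. Let $P_\beta^R$ be its restriction to the set $\mathcal H$ of tours longer than $R$.

\begin{lemma}\label{lem:norm}
For every $\eps>0$ there is $C_3\ge1$ such that whp, for all $R\in[\OPT+\eps,\sqrt n/\log^7n]$ and $\beta\ge C_1n/R$, the norm of $P_\beta^R$ on $L^2(\mu)$ is at most $1-e^{-C_3\beta\delta}$.
\end{lemma}

\begin{proof}
Let $f$ vanish outside $\mathcal H$. For $x\in\mathcal H$ we have $\beta\ge C_1n/w(x)$, so Lemma~\ref{lem:descent}(ii) gives $\sum_{x\in\mathcal H}\mu(x)\kappa(x,z)\le\mu(z)/4$. By the triangle inequality for the weights $\mu(x)\kappa(x,z)$,
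\[
 \|f\|\le\Bigl(\sum_{x\in\mathcal H}\sum_z\mu(x)\kappa(x,z)\bigl(f(x)-f(z)\bigr)^2\Bigr)^{1/2}+\frac12\|f\| .
\]
Write $f(x)-f(z)$ as a sum along the walk from Lemma~\ref{lem:walk}, chosen without repetitions, and apply the Cauchy--Schwarz inequality. Each step $\{x',x''\}$ of this walk satisfies $\mu(x)\le e^{C_2\beta\delta}\min\{\mu(x'),\mu(x'')\}$. A given step is used by walks from at most $n^{2L}$ tours $x$. Hence
\[
 \|f\|^2\le4Ln^{2L}e^{C_2\beta\delta}\sum_{\{x',x''\}}\min\{\mu(x'),\mu(x'')\}\bigl(f(x')-f(x'')\bigr)^2
 =2Ln^{2L+2}e^{C_2\beta\delta}\,\langle f,(I-P_\beta)f\rangle,
\]
where the sum runs over all pairs of tours that differ by a 2-change. Since $\beta\delta\ge\log^{7.5}n$, the factor on the right is at most $e^{C_3\beta\delta}$ with $C_3=C_2+1$. This bounds the largest eigenvalue of $P_\beta^R$. The chain stays in place with probability at least $3/n$, so the smallest eigenvalue is at least $-1+6/n$.
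\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
Since the initial tour is arbitrary, we may count time from the first step with $\beta_t\in[\beta,2\beta]$. Put $\beta_0=0$. Let $\nu_t(x)$ be the probability that the tour after step $t$ is $x$ and that $\tau_R>t$. Define $\Phi_t=\sum_x\nu_t(x)^2e^{\beta_tw(x)}$, so that $\Phi_0\le1$.

By reversibility, $P^R_{\beta_t}$ maps the function $\nu_{t-1}e^{\beta_tw}$ to $\nu_te^{\beta_tw}$. With $\gamma=e^{-2C_3\beta\delta}$, Lemma~\ref{lem:norm} and $w\le n$ give
\[
 \Phi_t\le(1-\gamma)^2e^{(\beta_t-\beta_{t-1})n}\,\Phi_{t-1}.
\]
Therefore $\prob(\tau_R>t)^2\le n!\,\Phi_t\le n!\,e^{2\beta n-2\gamma t}$. For $t\ge e^{3C_3\beta\delta}$ we have $\gamma t\ge e^{\beta\delta}\ge\beta n^2$, and the bound is at most $e^{-2n}$. We take $C=\max\{C_1,3C_3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The upper bound follows by applying Theorem~\ref{thm:anneal} repeatedly at the constant inverse temperature $\beta=Cn/R$.

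For the lower bound, put $j=\lceil16R\rceil$ and $d=C_4j$, with a large integer constant $C_4$. Suppose first that $\beta\ge n/d$. Start from the tour of Lemma~\ref{lem:trap}, which is longer than $R$. Each step leaves it with probability at most $e^{-\beta\delta/80}$. So the expected value of $\tau_R$ is at least $\exp(cn\delta/R)$.

Now suppose that $\beta<n/d$, and put $s=\lfloor n^{0.6}\rfloor$. Let $\mathcal L$ be the set of tours of length at most $R$. For $x\in\mathcal L$, apply Lemma~\ref{lem:rotate} to the lighter half of its edges, with $\rho=1/2$. For large $C_4$, we get at least $(20e^3j)^s/(2n)$ branches. Close the final path of each into a tour $z$ using Lemma~\ref{lem:cover}(i). Then $w(z)\le w(x)+sd/n+O(\delta)$, and so $\mu(z)\ge\mu(x)e^{-s-O(n\delta)}$. Every tour $z$ arises from at most $n^{O(1)}(20j)^s$ branches. Summing over all $x\in\mathcal L$ and all their branches gives
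\[
 \frac{(20e^3j)^s}{2n}\,e^{-s-O(n\delta)}\sum_{x\in\mathcal L}\mu(x)\le n^{O(1)}(20j)^s\sum_z\mu(z).
\]
Since $n\delta=o(s)$, the stationary probability of $\mathcal L$ is at most $e^{-s}$. A stationary chain thus satisfies $\prob(\tau_R<t)\le te^{-s}$ for all integers $t\ge1$. So from some initial tour, the expected value of $\tau_R$ is at least $e^s/8$, which exceeds $\exp(n\delta/R)$.
\end{proof}

\section{Discussion}

To our knowledge, Theorem~\ref{thm:anneal} is the first subexponential guarantee for simulated annealing to find near-optimal tours in this model. Theorem~\ref{thm:time} fixes the trade-off between time and quality up to a constant in the exponent. Read in the other direction, it says that a budget of $t$ steps buys a tour of length $\Theta(\sqrt{n\log n}/\log t)$ throughout the range considered.

\paragraph{Limitations.}
The lower bound in Theorem~\ref{thm:time} concerns a fixed temperature and the worst initial tour, as does Jerrum's bound for cliques~\cite{Jer}. Lemma~\ref{lem:trap} also slows down every schedule that stays cold. We have not shown that a schedule which starts hot must fall into a comparably deep local optimum.

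We say nothing about tours within $\eps$ of the optimum. So Theorem~\ref{thm:depth} bounds Hajek's constant for exact convergence from below, but not from above. At the other end, the factor $\log^7n$ comes from the crude count of walks in Lemma~\ref{lem:norm}. It leaves out the polynomial running times, which should correspond to lengths of order $\sqrt{n/\log n}$.

\paragraph{A conjecture.}
We expect that no choice of cooling schedule improves on Theorem~\ref{thm:anneal}.

\begin{conjecture}
There is $c>0$ such that the following holds for every non-decreasing schedule and every $t\ge n^3$. Started from a uniformly random tour, simulated annealing whp visits no tour shorter than $c\sqrt{n\log n}/\log t$ during its first $t$ steps.
\end{conjecture}

\end{document}
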